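# Fragmentable continuous images of compact lines are Radon–Nikodým

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every fragmentable continuous image of a compact line, that is, every fragmentable monotonically normal compactum, is Radon–Nikodým. We also show that such a space has a light map onto a weakly compact subset of a Hilbert space. This extends Avilés's theorem that fragmentable compact lines are almost totally disconnected. Both results fail for continuous images of closed subspaces of a product of two compact lines. We thereby answer two problems of Avilés, Martínez-Cervantes, Plebanek and Todorcevic, one positively and one negatively.

## 1. Introduction

All spaces are Hausdorff. A *compact line* is a linearly ordered set that is compact in its order topology. By Rudin's theorem [11], a compact space is a continuous image of a compact line if and only if it is monotonically normal. We use that theorem only to identify the two classes.

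A metric $d$ *fragments* a compact space $K$ if every nonempty subset of $K$ has nonempty relatively open subsets of arbitrarily small $d$-diameter. The space $K$ is:

- *fragmentable* if such a metric exists;
- *Radon–Nikodým* (RN) if the metric can be chosen lower semicontinuous on $K\times K$ [8];
- *quasi-RN* if the same holds without requiring the triangle inequality;
- *almost totally disconnected* if it embeds in a cube $[0,1]^\Gamma$ so that each point has only countably many coordinates in $(0,1)$.

Continuous images of fragmentable compacta are fragmentable [10]. Continuous images of RN compacta need not be RN [3].

### Previous results

Avilés [1] proved that every fragmentable compact line is almost totally disconnected. Using a theorem of Arvanitakis, he deduced that quasi-RN compact lines are RN, and he asked whether all fragmentable compact lines are RN. Smith [12] announced a positive answer, but his proof has a gap, as reported in [4].

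The best result so far is due to Avilés, Martínez-Cervantes, Plebanek and Todorcevic [4]: *every fragmentable compact line is RN*. Their proof uses the Ishiu–Moore characterization of $\sigma$-scattered orders. They end with two problems.

1. Is every fragmentable continuous image of a compact line RN?
2. Is the Stone space of a minimally generated Boolean algebra RN whenever it is fragmentable?

### New results

**Theorem A.** *Let $K$ be a continuous image of a compact line. The following are equivalent.*

1. *$K$ is fragmentable.*
2. *$K$ is RN.*
3. *$K$ is a continuous image of a closed subspace of a countable product of scattered compacta.*

The line is not assumed to be fragmentable. Theorem A solves the first problem, and its proof does not use the known case of lines. Condition (3) also shows that a monotonically normal RN compactum is an image of a zero-dimensional RN compactum. This answers [2, Problem 25] for that class.

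The next theorem extends the main theorem of [1]. A continuous map is *light* if its fibres are totally disconnected.

**Theorem B.** *Let $K$ be a fragmentable continuous image of a compact line. There are continuous functions $g_\gamma:K\to[0,1]$, indexed by a disjoint union $\Gamma=\bigcup_{i\ge1}\Gamma_i$, such that:*

1. *for each $i$, the sets $\{g_\gamma>0\}$, $\gamma\in\Gamma_i$, are pairwise disjoint;*
2. *on each connected subset of $K$ with more than one point, some $g_\gamma$ is nonconstant.*

*Consequently $K$ has a light map onto a weakly compact subset of a Hilbert space.*

For lines this conclusion implies almost total disconnectedness. For their images, almost total disconnectedness itself can fail. Both facts are proved in §4.3.

Our last theorem shows that Theorem A does not extend to two lines, and it answers the second problem negatively.

**Theorem C.** *There is a minimally generated Boolean algebra whose Stone space $X$ is fragmentable but not quasi-RN. Moreover, $X$ is a continuous image of a closed subspace of a product of two compact lines.*

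**Corollary.**

1. *Every continuous image of a monotonically normal RN compactum, in particular of an RN compact line, is RN.*
2. *Every monotonically normal continuous image of an RN compactum is RN.*
3. *Every fragmentable monotonically normal Corson compactum is Eberlein.*

*Proof.* The spaces in question are fragmentable images of compact lines, so they are RN by Theorem A. For (3), use that RN Corson compacta are Eberlein [9]. ∎

### Conventions

Every compact line $L_0$ is a continuous image of the zero-dimensional compact line $L_0\times\{0,1\}$, ordered lexicographically. So in §§2–4 we fix a continuous surjection
$$f:L\to K,$$
where $L$ is a nonempty zero-dimensional compact line.

The clopen intervals form a base of $L$, and every open cover of $L$ is refined by a finite partition into clopen intervals. A *jump* is a pair $u<u'$ with no point between them.

## 2. Null ranks

A *rank* on a compact space $X$ is an ordinal-valued function $r$ such that every set $\{r\ge\alpha\}$ is closed. Equivalently, every point $x$ has a neighbourhood on which $r\le r(x)$. The nonempty level sets of $r$ are its *pieces*. Ranks are a reformulation of Ribarska's relatively open partitions [10]. We use two basic facts.

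- On any nonempty set $A$, the points where $r|_A$ is minimal form a relatively open subset of $A$.
- On any nonempty closed set $F$, the rank attains a maximum, and it does so on a closed set. That set is the intersection of the chain of nonempty compact sets $F\cap\{r\ge r(x)\}$, $x\in F$.

Call $r$ *null* if, for any two disjoint closed sets, only finitely many pieces meet both.

**Lemma 1.** *If $r$ is a null rank on $X$, then*
$$C(r)=\bigcup\{\overline D\times\overline D: D\text{ is a piece of }r\}$$
*is closed in $X\times X$.*

*Proof.* Let $(x,y)\notin C(r)$. Then $x\neq y$, so these points have open neighbourhoods $U,V$ with disjoint closures. If $\overline D\times\overline D$ meets $U\times V$, then $D$ meets both $U$ and $V$. This happens for only finitely many $D$. Removing the corresponding closed sets from $U\times V$ leaves a neighbourhood of $(x,y)$ that misses $C(r)$. ∎

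Call a family $\mathcal S$ of subsets of $X$ *exhaustive* if it is closed under taking subsets and every nonempty closed set has a nonempty relatively open subset in $\mathcal S$. The following lemma is the main step.

**Lemma 2.** *For every exhaustive family $\mathcal S$ on $L$, there is a null rank on $L$ whose pieces are closed and belong to $\mathcal S$.*

*Proof.* Put $F_0=L$. If $F_\alpha\ne\emptyset$, choose a clopen interval $J_\alpha$ such that $D_\alpha=F_\alpha\cap J_\alpha$ is nonempty and belongs to $\mathcal S$. Put $F_{\alpha+1}=F_\alpha\setminus J_\alpha$, and take intersections at limit stages. Eventually $F_\alpha$ is empty, so the closed sets $D_\alpha$ partition $L$.

Let $I_\alpha=[\min D_\alpha,\max D_\alpha]\subseteq J_\alpha$. For $\alpha<\beta$ we have
$$I_\alpha\cap D_\beta=\emptyset,\qquad\text{and}\qquad I_\alpha\cap I_\beta\neq\emptyset\ \Longrightarrow\ I_\alpha\subseteq I_\beta. \tag{2.1}$$
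The implication holds because $I_\alpha$ is convex and misses both endpoints of $I_\beta$.

Fix an arbitrary well-ordering $\prec$ of the set $L$, and let $c_\alpha$ be the $\prec$-least point of $I_\alpha$. If $c_\alpha\notin D_\alpha$, put
$$D_\alpha^0=\{u\in D_\alpha:u<c_\alpha\},\qquad D_\alpha^1=\{u\in D_\alpha:u>c_\alpha\}.$$
Otherwise put $D^0_\alpha=D_\alpha$ and $D^1_\alpha=\emptyset$. In either case both sets are closed and belong to $\mathcal S$.

Define $r=2\cdot\alpha+i$ on $D_\alpha^i$. This is a rank, because the sets
$$\{r\ge2\cdot\alpha\}=F_\alpha,\qquad \{r\ge2\cdot\alpha+1\}=D^1_\alpha\cup F_{\alpha+1}$$
are closed.

Say that a set *crosses* a jump $u<u'$ if it contains a point $\le u$ and a point $\ge u'$. Given disjoint closed sets $A,B$, partition $L$ into finitely many clopen intervals, none meeting both $A$ and $B$. A set meeting both $A$ and $B$ crosses one of the finitely many jumps between consecutive intervals. So it suffices to show that each jump is crossed by only finitely many pieces.

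Suppose infinitely many pieces cross $u<u'$. Then there are $\alpha_0<\alpha_1<\cdots$ such that, for each $k$, one of $D^0_{\alpha_k},D^1_{\alpha_k}$ crosses it. All the intervals $I_{\alpha_k}$ contain $u$ and $u'$, so they increase by (2.1). Hence the sequence $(c_{\alpha_k})$ is $\prec$-nonincreasing, and therefore eventually constant.

Choose $\alpha<\beta$ among the $\alpha_k$ with $c_\alpha=c_\beta$. The interval $I_\alpha$ contains $c_\beta$, $u$ and $u'$, and it misses $D_\beta$. Thus $c_\beta\notin D_\beta$, the set $D^0_\beta$ lies to the left of $I_\alpha$, and $D^1_\beta$ lies to the right of $I_\alpha$. Neither crosses $u<u'$, a contradiction. ∎

**Lemma 3.** *Let $\mathcal S$ be an exhaustive family on $K$. Then $\mathcal S'=\{E\subseteq L:f(E)\in\mathcal S\}$ is exhaustive on $L$, and $K$ has a null rank whose pieces belong to $\mathcal S$.*

*Proof.* If $F\subseteq L$ is closed and nonempty, choose a nonempty relatively open $V\subseteq f(F)$ in $\mathcal S$. Then $F\cap f^{-1}(V)$ is nonempty, relatively open in $F$, and belongs to $\mathcal S'$. So $\mathcal S'$ is exhaustive.

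Let $s$ be the rank given by Lemma 2 for $\mathcal S'$, and put
$$r(x)=\max\{s(u):f(u)=x\}.$$
The sets $\{r\ge\alpha\}=f(\{s\ge\alpha\})$ are closed, so $r$ is a rank. Also $\{r=\alpha\}\subseteq f(\{s=\alpha\})$, so its pieces belong to $\mathcal S$. If $\{r=\alpha\}$ meets two disjoint closed sets $A$ and $B$, then $\{s=\alpha\}$ meets both $f^{-1}(A)$ and $f^{-1}(B)$. This happens for only finitely many $\alpha$. ∎

## 3. Proof of Theorem A

**Lemma 4.** *Suppose $d$ fragments $K$. There are null ranks $r_0,r_1,\dots$ on $K$ such that, for every $n$:*

- *(a) the closure of each piece of $r_{n+1}$ lies in a piece of $r_n$ and has $d$-diameter at most $2^{-n}$;*
- *(b) $r_n(x)<r_n(y)$ implies $r_{n+1}(x)<r_{n+1}(y)$.*

*Proof.* Let $r_0=0$. Given $r_n$, let $\mathcal S$ consist of the sets whose closure lies in a piece of $r_n$ and has $d$-diameter at most $2^{-n}$.

This family is exhaustive. Indeed, a nonempty closed set $F$ has a nonempty relatively open subset inside one piece of $r_n$. Shrink it to a nonempty relatively open set $V$ of diameter at most $2^{-n}$. By regularity, some nonempty relatively open subset of $F$ has its closure in $V$.

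Lemma 3 gives a null rank $r$ with pieces in $\mathcal S$. Take an ordinal $\theta$ above all values of $r$, and put $r_{n+1}=\theta\cdot r_n+r$. This function has the same pieces as $r$ and satisfies (b). It is a rank, because each $x$ has a neighbourhood on which both $r_n\le r_n(x)$ and $r\le r(x)$. ∎

Put $C_n=C(r_n)$. These relations are reflexive and symmetric, and they are closed by Lemma 1. Moreover,
$$C_{n+1}\circ C_{n+1}\subseteq C_n,\qquad \bigcap_nC_n=\{(x,x):x\in K\}. \tag{3.1}$$
For the inclusion, suppose $x,y\in\overline D$ and $y,z\in\overline{D'}$, where $D,D'$ are pieces of $r_{n+1}$. By (a), both closures lie in the piece of $r_n$ containing $y$, so $(x,z)\in C_n$. The equality follows from the diameter bound in (a).

Call closed sets $A,B$ *$n$-apart* if $(A\times B)\cap C_n=\emptyset$. The relations $C_n$ decrease. Hence, by (3.1) and compactness, any two disjoint closed sets are $n$-apart for some $n$.

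**(1) ⇒ (2).** We run Urysohn's construction with a prescribed modulus of continuity; compare the Lipschitz version in [5].

Suppose $A,B$ are $n$-apart. Their images $C_{n+1}[A]$ and $C_{n+1}[B]$ under the relation $C_{n+1}$ are closed by compactness and disjoint by (3.1). Choose an open set $U\supseteq C_{n+1}[A]$ whose closure misses $C_{n+1}[B]$. Then
$$\text{both pairs }(A,\,K\setminus U)\text{ and }(\overline U,\,B)\text{ are }(n+1)\text{-apart}. \tag{3.2}$$

Let $\mathcal H$ be the set of continuous functions $h:K\to[0,1]$ such that
$$|h(z)-h(w)|\le2^{1-m}\quad\text{whenever }m\ge0\text{ and }(z,w)\in C_m.$$
We claim that $\mathcal H$ separates points.

Given $x\neq y$, choose $n$ with $(x,y)\notin C_n$. Let $U_1=K\setminus\{y\}$, and let $U_0$ be an open neighbourhood of $x$ whose closure misses $C_n[\{y\}]$. Repeated use of (3.2) gives open sets $U_t$, for dyadic $t\in[0,1]$, such that
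$$\overline{U_{j/2^k}}\ \text{ and }\ K\setminus U_{(j+1)/2^k}\ \text{ are }(n+k)\text{-apart}\qquad(k\ge0,\ 0\le j<2^k).$$
In particular $\overline{U_s}\subseteq U_t$ for $s<t$. Therefore
$$g(z)=\inf\big(\{t:z\in U_t\}\cup\{1\}\big)$$
is continuous, with $g(x)=0$ and $g(y)=1$.

If $g(w)-g(z)>2^{1-k}$, there is $j$ with $g(z)<j/2^k<(j+1)/2^k<g(w)$. Then $z\in U_{j/2^k}$ and $w\notin U_{(j+1)/2^k}$, so $(z,w)\notin C_{n+k}$. Thus $h=2^{-n}g$ satisfies the required inequality for $m\ge n$. It does so for $m<n$ because $0\le h\le2^{-n}$. This proves the claim.

It follows that
$$\rho(z,w)=\sup_{h\in\mathcal H}|h(z)-h(w)|$$
is a metric on $K$. As a supremum of continuous functions, it is lower semicontinuous. For each $m$, every nonempty set has a nonempty relatively open subset inside one piece of $r_m$. That subset has $\rho$-diameter at most $2^{1-m}$. So $\rho$ fragments $K$, and $K$ is RN.

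**(1) ⇒ (3).** By Lemmas 2 and 3, for each $n$ there is a null rank $s_n$ on $L$ whose pieces $E$ are closed and satisfy $\operatorname{diam}_d f(E)\le2^{-n}$. By Lemma 1, the equivalence relation of lying in the same piece is closed. Hence the quotient $Q_n$ is compact Hausdorff. It is scattered, since in any nonempty set of pieces the one of least rank is isolated.

Let $q:L\to\prod_nQ_n$ be the natural map. If $q(u)=q(v)$, then $d(f(u),f(v))=0$. As $q$ is a quotient map onto the compact set $q(L)$, the map $f$ induces a continuous surjection $q(L)\to K$.

**The converses.** The implication (2) ⇒ (1) is trivial. For (3) ⇒ (1), give a countable product of scattered compacta the metric $2^{-\min\{n:x_n\ne y_n\}}$. It fragments the product, as one sees by successively choosing isolated points of the projections of a given set. Fragmentability passes to closed subspaces and to continuous images [10]. ∎

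## 4. Proof of Theorem B

### 4.1. Thin partitions

This subsection does not use fragmentability. Call a partition $\mathcal P$ of $K$ into closed sets *thin* if, for every $g\in C(K)$:

- **(T1)** $g$ is constant on all but countably many members of $\mathcal P$;
- **(T2)** $g(\partial F)$ is countable for every $F\in\mathcal P$.

The partition $\{K\}$ is thin. The common refinement of two thin partitions is thin. Indeed, a function that is nonconstant on $F\cap F'$ is nonconstant on both $F$ and $F'$, and $\partial(F\cap F')\subseteq\partial F\cup\partial F'$.

For $g\in C(K)$ and $n\ge1$, fix a finite partition $\mathcal J(g,n)$ of $L$ into clopen intervals on which $g\circ f$ has oscillation less than $1/n$.

For a subset $S$ of the disjoint union $L\sqcup C(K)$, let $\mathcal P(S)$ be the partition of $K$ into classes of points not separated by $S\cap C(K)$. Call $S$ *saturated* if the following hold, with $D=S\cap L$.

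- **(S1)** $D$ contains $\min L$, $\max L$, and the endpoints of all intervals in $\mathcal J(g,n)$, for all $g\in S\cap C(K)$ and $n\ge1$.
- **(S2)** Let $a\le b$ and $a'\le b'$ be points of $D$. If $f([a,b])$ and $f([a',b'])$ are disjoint, then some function in $S$ is $0$ on the first set and $1$ on the second. Otherwise $f(D\cap[a,b])$ meets $f(D\cap[a',b'])$.

Saturated sets are a concrete substitute for elementary submodels. The two-point sets in the next proof are suggested by the T-sets of Treybig and Nikiel.

**Lemma 5.** *If $S$ is saturated, then $\mathcal P(S)$ is thin.*

*Proof.* For $u\in L$ put
$$u^-=\sup\{a\in D:a\le u\},\qquad u^+=\inf\{b\in D:b\ge u\},$$
$$I(u)=[u^-,u^+],\qquad e(u)=\{f(u^-),f(u^+)\}.$$

*Step 1: $f(I(u))$ lies in one member of $\mathcal P(S)$.* For $g\in S\cap C(K)$ and any $n$, (S1) puts $I(u)$ inside one member of $\mathcal J(g,n)$. So $g\circ f$ is constant on $I(u)$.

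*Step 2: if $f(u)$ and $f(v)$ lie in the same member of $\mathcal P(S)$, then $e(u)\cap e(v)\neq\emptyset$.* Otherwise choose disjoint open sets $U\supseteq e(u)$ and $V\supseteq e(v)$. By continuity and the definition of $u^\pm$, there are $a\le u^-$ and $b\ge u^+$ in $D$ with
$$f([a,u^-]\cup[u^+,b])\subseteq U.$$
Since $D$ misses $(u^-,u^+)$, we get $f(D\cap[a,b])\subseteq U$. Similarly there are $a'\le v\le b'$ in $D$ with $f(D\cap[a',b'])\subseteq V$. By (S2), some function in $S$ separates $f(u)$ from $f(v)$, a contradiction.

Now fix any $g\in C(K)$. Call an interval $I(u)$ *exceptional* if $g\circ f$ is nonconstant on it.

*Step 3: there are only countably many exceptional intervals.* Let $u<v$. If $D\cap[u,v]=\emptyset$, then $I(u)=I(v)$. Otherwise $u^+\le v^-$. So distinct intervals of this form share at most one point. An exceptional interval meets two members of some $\mathcal J(g,n)$, so it contains both points of a jump between consecutive members. There are countably many such jumps, and each lies in at most one of our intervals.

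*Step 4.* Let $F\in\mathcal P(S)$. The sets $f(I(u))$, $u\in f^{-1}(F)$, cover $F$. They lie in $F$ by Step 1 and pairwise intersect by Step 2. So $g$ is constant on $F$ unless $F$ contains the image of an exceptional interval. This proves (T1).

For (T2), fix $v\in f^{-1}(F)$ and let $x\in\partial F$. Since $f$ is a closed surjection, $x=f(u)$ for some $u$ in the closure of $L\setminus f^{-1}(F)$. As $I(u)\subseteq f^{-1}(F)$, the point $u$ is an endpoint of $I(u)$.

If $I(u)$ is exceptional, then $u$ belongs to the countable set of endpoints of exceptional intervals. If it is not, Step 2 gives $g(x)\in g(e(v))$. Hence $g(\partial F)$ is countable. ∎

The next lemma is Davies's decomposition technique [6]; see also [13].

**Lemma 6.** *Every saturated set $S$ is the union of a transfinite sequence $(S_\alpha)_{\alpha<\lambda}$ of countable sets such that, for each $\alpha<\lambda$, the set $\bigcup_{\beta<\alpha}S_\beta$ is a union of finitely many (possibly zero) saturated sets.*

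*Proof.* Use induction on $\kappa=|S|$. If $S$ is countable, take a one-term sequence.

Otherwise enumerate $S=\{s_\xi:\xi<\kappa\}$ and fix witnesses in $S$ for all instances of (S2). Let $T_\xi$ be the closure of $\{s_\eta:\eta\le\xi\}$ under (S1) and these choices. The sets $T_\xi$ are saturated, increasing, of size less than $\kappa$, and cover $S$.

Concatenate the sequences that the induction hypothesis gives for the $T_\xi$. The union of a proper initial segment consists, for some $\xi$, of $\bigcup_{\eta<\xi}T_\eta$ together with the union of a proper initial segment of the sequence for $T_\xi$. The first set is empty or saturated. The second is a finite union of saturated sets. ∎

Apply Lemma 6 to the saturated set $L\sqcup C(K)$, and put
$$G_\alpha=S_\alpha\cap C(K),\qquad \mathcal P_\alpha=\mathcal P\Big(\bigcup_{\beta<\alpha}S_\beta\Big).$$
The countable sets $G_\alpha$ cover $C(K)$. Each $\mathcal P_\alpha$ is a common refinement of finitely many thin partitions, so it is thin.

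### 4.2. Construction of the functions

Assume now that $K$ is fragmentable, and take the ranks $r_n$ from Lemma 4. For a nonempty closed set $F$, the compact sets on which $r_n|_F$ is maximal decrease with $n$, by Lemma 4(b). Choose $z_F\in F$ in their intersection.

For rationals $p<q$, fix a continuous function $\varphi_{p,q}:\mathbb R\to[0,1]$ that vanishes outside $(p,q)$ and attains the value $1$.

At stage $\alpha$, consider all tuples $(g,F,p,q)$ such that $g\in G_\alpha$ is nonconstant on $F\in\mathcal P_\alpha$, the numbers $p<q$ are rational, and
$$[p,q]\cap g(\partial F\cup\{z_F\})=\emptyset.$$
By (T1) there are countably many such tuples. Index them by pairs $\gamma=(\alpha,k)$, with $k$ in a subset of $\omega$, and let $\Gamma$ be the set of indices from all stages. For the tuple with index $\gamma$, put
$$F_\gamma=F,\qquad h_\gamma=\mathbf 1_F\cdot(\varphi_{p,q}\circ g),\qquad g_\gamma=\max(2h_\gamma-1,0).$$
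The function $h_\gamma$ is continuous, because $\varphi_{p,q}\circ g$ vanishes on $\partial F$. It vanishes at $z_F$ and outside $F$. It is constant on each member of $\mathcal P_\beta$ for every $\beta>\alpha$.

*Proof of B(2).* Let $Z\subseteq K$ be connected with more than one point. Take the least $\alpha$ such that some $g\in G_\alpha$ is nonconstant on $Z$. Then $Z$ lies in some $F\in\mathcal P_\alpha$.

The set $g(Z)$ is a nondegenerate interval, while $g(\partial F\cup\{z_F\})$ is compact and countable. So $g(Z)$ contains an interval $[p,q]$, with $p<q$ rational, that misses the latter set. The corresponding $h_\gamma$ takes both values $0$ and $1$ on $Z$, and so does $g_\gamma$.

*Proof of B(1).* Write $W_\gamma=\{g_\gamma>0\}=\{h_\gamma>1/2\}\subseteq F_\gamma$. For $\gamma=(\alpha,k)$, choose $n$ such that $\{h_\gamma=0\}$ and $\{h_\gamma\ge1/2\}$ are $n$-apart. Call $(k,n)$ the *type* of $\gamma$, and put
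$$m_\gamma=r_n(z_{F_\gamma})=\max r_n(F_\gamma).$$
Fix a type $(k,n)$ and consider only indices of that type. They are well-ordered by their stages. We claim that
$$\gamma<\delta\ \text{ and }\ W_\gamma\cap W_\delta\ne\emptyset\quad\Longrightarrow\quad W_\delta\subseteq W_\gamma\ \text{ and }\ m_\delta<m_\gamma. \tag{4.1}$$

Indeed, $h_\gamma$ is constant on $F_\delta$, and $F_\delta$ meets $W_\gamma$. Hence
$$W_\delta\subseteq F_\delta\subseteq W_\gamma\subseteq F_\gamma,$$
which gives $m_\delta\le m_\gamma$. Also $h_\gamma(z_{F_\gamma})=0$ and $h_\gamma(z_{F_\delta})>1/2$. By the choice of $n$, these two points lie in different pieces of $r_n$. So $m_\delta\neq m_\gamma$, proving (4.1).

There is no infinite decreasing sequence of ordinals. So by (4.1), each point lies in only finitely many $W_\gamma$ of the fixed type. Let $j(\delta)$ be the number of $\gamma<\delta$ for which $W_\gamma$ meets $W_\delta$. It is finite, since all those $W_\gamma$ contain $W_\delta$.

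If $\gamma<\delta$ and $W_\gamma$ meets $W_\delta$, then (4.1) gives $j(\gamma)<j(\delta)$. So grouping the indices by their type and their value of $j$ partitions $\Gamma$ into countably many sets $\Gamma_i$ satisfying B(1).

Finally, define $\Phi(x)_\gamma=2^{-i}g_\gamma(x)$ for $\gamma\in\Gamma_i$. By B(1), $\Phi$ maps $K$ into the unit ball of $\ell_2(\Gamma)$. It is bounded and coordinatewise continuous, hence weakly continuous. By B(2), it is light. ∎

### 4.3. Comparison with Avilés's theorem

**Theorem B implies the main theorem of [1].** By [1, Lemma 6], a compact line is almost totally disconnected if it has a family of pairs $a<b$ such that:

- each point lies in $(a,b)$ for only countably many of the pairs;
- whenever $x<y$, some pair satisfies $x\le a<b\le y$.

Let $K$ be a compact line with functions as in Theorem B. Take all jumps. In addition, for each $\gamma$ and all rationals $0<p<q$, take the pairs $a<b$ with
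$$\{g_\gamma(a),g_\gamma(b)\}=\{p,q\},\qquad g_\gamma((a,b))\subseteq(p,q).$$
For fixed $\gamma,p,q$, these open intervals are pairwise disjoint subsets of $\{g_\gamma>0\}$. So B(1) gives the first property.

If $x<y$ and $[x,y]$ contains no jump, then $[x,y]$ is connected. By B(2), some $g_\gamma([x,y])$ contains an interval $[p,q]$ with $0<p<q$ rational. By compactness there is a minimal closed subinterval of $[x,y]$ on which $g_\gamma$ takes both values $p$ and $q$. Its endpoints form one of our pairs. This gives the second property.

**Almost total disconnectedness fails for images of lines.** The extended long line is an RN compact line [8]. Identify its two endpoints. The resulting space is RN by the Corollary, and it is path-connected. It contains a copy of $[0,\omega_1]$, so it is not Corson. Every path-connected almost totally disconnected compactum is Corson [1, Proposition 2]. Hence this space is not almost totally disconnected.

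**Theorem B fails for images of a product of two lines.** In $[0,\omega_1]\times[0,1]$, collapse $\{\omega_1\}\times[0,1]$ to a point. The quotient is fragmentable, being an image of an RN compactum. Suppose that continuous functions $g_\gamma$ on it satisfy B(1).

For each $\beta<\omega_1$, only countably many $g_\gamma$ are nonzero somewhere on the separable set $[0,\beta]\times[0,1]$. Each $g_\gamma$ is constant on $[\eta_\gamma,\omega_1]\times[0,1]$ for some $\eta_\gamma<\omega_1$. Closing off under these bounds gives a countable limit ordinal $\delta$ such that each $g_\gamma$ either vanishes on $[0,\delta)\times[0,1]$ or has $\eta_\gamma<\delta$. All $g_\gamma$ are then constant on $\{\delta\}\times[0,1]$, so B(2) fails.

## 5. Proof of Theorem C

An extension of Boolean algebras obtained by adjoining one element is *minimal* if at most one ultrafilter of the smaller algebra has two extensions. An algebra is *minimally generated* if it is the union of a continuous well-ordered chain of minimal extensions starting from $\{0,1\}$. Countable algebras are minimally generated. See Koppelberg [7].

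Let $T$ be the set of nonempty finite sequences of rationals. For $t\in\mathbb Q^{<\omega}$, $q\in\mathbb Q$ and $x\in\mathbb Q^\omega$, define subsets of $T$ by
$$H_t=\{t^\frown p:p\in\mathbb Q\},\qquad H_{t,q}=\{t^\frown p:p\le q\},\qquad B_x=\bigcup_{n<\omega}H_{x|n,\,x(n)}.$$
Let $\mathfrak A_0$ be the countable algebra generated by the sets $H_t$ and $H_{t,q}$. Let $\mathfrak A$ be generated by $\mathfrak A_0$ and all the $B_x$. Let $X$ be the Stone space of $\mathfrak A$, and write $[A]$ for the clopen set corresponding to $A\in\mathfrak A$.

Two facts follow directly from the definitions.

- **(i)** $B_x\cap H_t=H_{t,x(n)}$ if $t=x|n$, and $B_x\cap H_t=\emptyset$ if $t$ is not an initial segment of $x$.
- **(ii)** For $x\ne y$, the set $B_x\cap B_y$ is a finite union of sets $H_{t,q}$.

By (i), the trace of $\mathfrak A$ on $H_t$ is generated by the chain $(H_{t,q})_{q\in\mathbb Q}$. Thus the pairwise disjoint clopen sets $[H_t]$ are metrizable. They are uncountable, since different cuts of $\mathbb Q$ give different ultrafilters.

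**$\mathfrak A$ is minimally generated.** Starting from $\mathfrak A_0$, adjoin the sets $B_x$ one at a time along a well-ordering of $\mathbb Q^\omega$. Consider the step that adjoins $B_x$.

Suppose an ultrafilter of the preceding algebra contains a set $A$ that is either some $H_t$ or an earlier $B_y$. Then $A\cap B_x\in\mathfrak A_0$ by (i) and (ii), so this ultrafilter has a unique extension. An ultrafilter containing no such $A$ omits every generator of the preceding algebra, and there is at most one such ultrafilter. So the extension is minimal.

**$X$ is fragmentable.** An ultrafilter in $R=X\setminus\bigcup_t[H_t]$ contains no $H_t$ and no $H_{t,q}$. By (ii), it contains at most one $B_x$. It is determined by which $B_x$, if any, it contains. So $R$ has at most one non-isolated point and is scattered.

Define $d$ on each $[H_t]$ to be a compatible metric bounded by $1$, and give all other pairs of distinct points distance $1$. A set meeting some $[H_t]$ has nonempty relatively open subsets of arbitrarily small diameter. A nonempty subset of $R$ has an isolated point. Hence $d$ fragments $X$.

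**$X$ is not quasi-RN.** The diagonal argument here is in the spirit of Talagrand's non-Eberlein compactum. Suppose $\rho:X^2\to[0,\infty)$ is symmetric and lower semicontinuous, vanishes exactly on the diagonal, and fragments $X$. By compactness, for each $x\in\mathbb Q^\omega$ there is $N(x)\in\omega$ with
$$\rho>2^{-N(x)}\quad\text{on }[B_x]\times(X\setminus[B_x]).$$

There exist $n$ and $t\in\mathbb Q^n$ such that, for every $q\in\mathbb Q$, some $x$ extending $t^\frown q$ has $N(x)=n$. Otherwise we could recursively choose $y\in\mathbb Q^\omega$ so that, for every $n$, no extension $x$ of $y|(n+1)$ has $N(x)=n$. That fails for $x=y$ and $n=N(y)$.

Fix such $n$ and $t$. Any two distinct points of $[H_t]$ are separated by some $[H_{t,q}]$. By (i), they are therefore separated by some $[B_x]$ with $N(x)=n$, so their $\rho$-distance exceeds $2^{-n}$. Since $\rho$ fragments $X$, the space $[H_t]$ is scattered. This is impossible for an uncountable compact metrizable space.

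**$X$ is an image of a closed subspace of a product of two lines.** Let $\le_1$ be the lexicographic order on $\mathbb Q^{\le\omega}$ in which a sequence precedes its proper extensions. Define $\le_2$ in the same way, using the reversed order of $\mathbb Q$. Then $t$ is an initial segment of $x$ exactly when $t\le_1x$ and $t\le_2x$.

Consider the following two chains of subsets of $T$:
$$\mathcal C_1=\{T\cap J: J\text{ is downward closed for }\le_1\},$$
$$\mathcal C_2=\big\{\{t^\frown p\in T:t\in J\}: J\text{ is downward closed for }\le_2\big\}.$$
Each $H_t$ is a difference of two members of $\mathcal C_2$. Moreover,
$$H_{t,q}=H_t\cap\{s\in T:s\le_1t^\frown q\},\qquad B_x=\{t^\frown p\in T: t^\frown p\le_1x\text{ and }t\le_2x\}.$$
For the last equality, the two conditions force $t=x|n$ for some $n$, and the first condition then says that $p\le x(n)$.

So $\mathfrak A$ is a subalgebra of the algebra $\mathfrak B$ generated by $\mathcal C_1\cup\mathcal C_2$. The Stone space $L_i$ of the algebra generated by the chain $\mathcal C_i$ is a compact line. By Stone duality, the Stone space of $\mathfrak B$ embeds in $L_1\times L_2$ and maps continuously onto $X$. ∎
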